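# Sums of prime-avoiding numbers: Erdős–Rankin gains and explicit constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the distance from $n$ to the nearest prime. By recent work of OpenAI and Radomskii, every large $N$ is a sum $n_1+n_2$ with $f(n_i)\gg\log N\log\log N$. We show that one summand can be taken at distance $\log N(\log\log N)^{2-o(1)}$ from the primes, the order of the longest known prime gaps, while the other keeps the previous bound. We also obtain $f(n_i)\ge0.166\log N\log\log N$ for both summands. With three summands, all three distances can be made at least $\log N(\log\log N)^{3/2-o(1)}$.

## 1. Introduction

Put $f(n)=\min_p|n-p|$, where $p$ runs over the primes. Write $\log_j$ for the $j$-fold iterated logarithm, $L=\log N$ and $L_j=\log_jN$. Euler's constant is $\gamma$.

### Previous results

Radomskii [R1] and Gabdullin (see the joint paper [GR]) used the method of [FKMPT] to prove that every large $N$ is a sum $n_1+n_2$ of positive integers with $f(n_i)\ge LL_2^{\delta}$, for a small fixed $\delta>0$.

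In 2026, OpenAI [O] proved that the largest gap $G(X)$ between consecutive primes up to $X$ satisfies
$$G(X)\gg R(X):=\frac{\log X\,(\log_2X)^2\log_4X}{(\log_3X)^2}.\tag{1.1}$$
This is the best bound I know. Its main tool makes $\eta x$ nearby integers simultaneously composite by a translation of size $e^{O(x)}$, where $\eta>0$ is a small constant.

Radomskii extended this tool to widely separated integers [R2, Lemma 3.1] and to polynomial values [R3]. Applied after a random preliminary sieve, his lemma gives, for every large $N$,
$$N=n_1+n_2,\qquad f(n_1)\gg LL_2,\qquad f(n_2)\gg LL_2,\tag{1.2}$$
with an unspecified constant. I regard (1.2) as the state of the art and credit it to these works.

### New results

**Theorem 1.** Let $\alpha,\beta>0$ satisfy $\alpha+e^\gamma\beta<1/8$. Every sufficiently large $N$ is a sum $n_1+n_2$ of positive integers with
$$f(n_1)\ge\alpha\,\frac{L\,L_2^2\,L_4}{L_3^2},\qquad f(n_2)\ge\beta\,LL_2 .$$

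This keeps one inequality of (1.2) and improves the other by the factor $L_2L_4/L_3^2$. Any larger order of magnitude for $f(n_1)$ would improve (1.1). Taking $N=\lfloor X/2\rfloor$ and letting $\beta\to0$ also makes (1.1) explicit:
$$G(X)\ge\left(\tfrac14-o(1)\right)R(X).$$

**Theorem 2.** Let
$$0<c<c_0:=\frac{\sqrt\pi}{8e^{\gamma/2}}=0.16601\ldots$$
There is $c'>0$ such that every sufficiently large $N$ is a sum $n_1+n_2$ of positive integers with
$$f(n_1)\ge c'\,\frac{L\,L_2^{3/2}}{L_3^{1/2}},\qquad f(n_2)\ge c\,LL_2 .$$
In particular, one can have $\min(f(n_1),f(n_2))\ge0.166\log N\log\log N$.

**Theorem 3.** Every sufficiently large $N$ is a sum $n_1+n_2+n_3$ of positive integers with
$$f(n_i)\gg\frac{L\,L_2^{3/2}}{L_3^{1/2}}\qquad(i=1,2,3).$$

The argument behind (1.2) gives only $LL_2$ for any fixed number of summands.

I do not improve the order of magnitude $LL_2$ of the *smaller* distance in the two-summand problem. The gain there is the explicit constant. The order of magnitude is improved for the other summand, and for every summand when three are allowed.

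### Method and attribution

For each small prime we choose residues of the summands that add up to $N$. All but one of these residues can be prescribed, and upper bound sieves control the effect of the remaining one.

Theorem 1 uses the Erdős–Rankin residues [Ra]. Theorems 2 and 3 use the fact that an integer with $\chi(m)=-1$, for a quadratic character $\chi$, has a prime factor with $\chi(p)=-1$. This classical observation underlies the extremal example for the half-dimensional sieve, and Richards' gaps between sums of two squares [Ri]. Here it yields an Erdős–Rankin type gain from only half of the primes. The three nonprincipal characters modulo $8$ are never all $-1$ at one prime, so three summands can have this gain simultaneously.

The integers surviving this sieve are handled by Proposition 4, a version of the translation lemma of [O, R2] with an explicit constant. Only the explicit constants in our theorems depend on its value. The divisor sum in its proof is a modification of the one in [O], and the removal of primes dividing differences is from [R2]. The constant comes from Lemma 5, a comparison with an independent model, and a separate treatment of medium-sized primes.

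## 2. Standard tools

Besides Chebyshev's and Mertens' estimates, we use the following results.

**(A) Mertens' theorem in progressions.** For a nonprincipal character $\chi$ modulo $8$ and either sign, there is $C_\pm>0$ with
$$\prod_{p\le v,\ \chi(p)=\pm1}(1-1/p)=C_\pm(\log v)^{-1/2}\bigl(1+O(1/\log v)\bigr).$$

**(B) Brun's upper bound** [HR, Theorem 2.2]. Let $2\le x\le Y$. Remove $\omega_p\le\min(2,p-1)$ residue classes modulo each prime $p\le x$. Then $O\bigl(Y\prod_{p\le x}(1-\omega_p/p)\bigr)$ integers of $[1,Y]$ remain.

**(C) The Rosser–Iwaniec upper bound** ([I]; [FI, Theorem 11.13 and Chapters 12, 14]). Let $\kappa\in\{1/2,1\}$. Let $\mathcal P$ be a set of primes $\le x$ such that, for a fixed $C$,
$$\prod_{p\in\mathcal P,\ v\le p<v'}(1-1/p)^{-1}\le\Bigl(\frac{\log v'}{\log v}\Bigr)^{\kappa}\Bigl(1+\frac C{\log v}\Bigr)\qquad(2\le v<v').$$
Then, as $x\to\infty$, any $Y$ consecutive integers include at most
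$$(A_\kappa+o(1))\,Y\prod_{p\in\mathcal P}(1-1/p)+O(x)$$
integers with no prime factor in $\mathcal P$. Here $A_{1/2}=2\sqrt{e^\gamma/\pi}$ and $A_1=2e^\gamma$. These are the values at $s=1$ of the upper sieve functions; the level is $2x$.

**(D) Smooth numbers** [CEP]. If $v\to\infty$ with $v\le\sqrt{\log y}$, the number of positive integers up to $y$ with no prime factor above $y^{1/v}$ is $y\,v^{-(1+o(1))v}$.

**(E) A mean value estimate** (a consequence of [MV, Theorem 1]). If the real numbers $\xi$ are $\delta$-separated modulo $1$, then
$$\Bigl|\sum_{t=1}^T\Bigl|\sum_\xi c_\xi e^{2\pi i\xi t}\Bigr|^2-T\sum_\xi|c_\xi|^2\Bigr|\le\delta^{-1}\sum_\xi|c_\xi|^2 .$$

**(F) The van Lint–Richert inequality** [HR, Lemma 3.1]. For $v\ge1$ and every positive integer $M$,
$$\sum_{d\le v,\ (d,M)=1}\frac{\mu^2(d)}{\varphi(d)}\ge\frac{\varphi(M)}M\log v .$$

## 3. A translation lemma with an explicit constant

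For a large integer $T$, put
$$H=\log T,\qquad\lambda=\log H,\qquad w=H\lambda^3,\qquad Z=\exp(H/\lambda^3).$$

**Proposition 4.** Fix $0<\varepsilon<1$ and let $T$ be sufficiently large in terms of $\varepsilon$. Let $\mathcal B\subset[-T^2,T^2]$ be a set of integers that is a union of at most three sets of diameter at most $w$. Suppose that
$$|\mathcal B|\le(1-\varepsilon)\tfrac12e^{-\gamma}H .$$
Let $Q$ be a positive integer with no prime factor above $w$. Then there is an integer $1\le t\le T$ such that every $b+Qt$, $b\in\mathcal B$, is divisible by a prime in $(w,Z]$.

### 3.1. From a full period to a short interval

Let $P$ be squarefree, and give $\Omega=\mathbb Z/P\mathbb Z=\prod_{p\mid P}\mathbb Z/p\mathbb Z$ the uniform probability measure. For $u:\Omega\to\mathbb C$, put $\|u\|^2=\mathbb E|u|^2$. Write $u=\sum_{d\mid P}u_d$, where $u_d$ collects the Fourier frequencies with reduced denominator $d$.

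We say that $u$ has *level* $D$ if $u_d=0$ for all $d>D$. Equivalently, $u$ is a sum of functions each having a period $d\mid P$ with $d\le D$.

**Lemma 5.** Given residues $r_{i,p}$ for $1\le i\le k$ and $p\mid P$, let
$$\Omega_i=\{t\in\Omega:\ t\not\equiv r_{i,p}\pmod p\text{ for all }p\mid P\}.$$
Let $D=\sqrt{T/2}\ge1$. Suppose that a nonzero function $F$ on $\Omega$ vanishes on every $\Omega_i$ and satisfies
$$\sum_{d>D}\|F_d\|^2\le\frac{\varphi(P)}{10kP}\|F\|^2.\tag{3.1}$$
Then some integer $1\le t\le T$ lies in none of the $\Omega_i$.

*Proof.* Distinct fractions modulo $1$ with denominators at most $D$ are $D^{-2}$-separated. By (E), every $u$ of level $D$ satisfies
$$\tfrac12T\|u\|^2\le\sum_{t=1}^T|u(t)|^2\le\tfrac32T\|u\|^2.\tag{3.2}$$

Let $\Pi_{i,p}$ act on functions on $\mathbb Z/p\mathbb Z$ by replacing the value at $r_{i,p}$ with the average of the other $p-1$ values. It fixes constants. By Cauchy–Schwarz, its squared operator norm is at most $p/(p-1)$.

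The tensor product $\Pi_i=\bigotimes_{p\mid P}\Pi_{i,p}$ therefore preserves level $D$ and has squared norm at most $P/\varphi(P)$. Moreover $\Pi_iu=u$ on $\Omega_i$. Every value of $\Pi_iu$ is an average of values of $u$ on $\Omega_i$, so $\Pi_iF=0$.

Put $U=\sum_{d\le D}F_d$. By (3.1), $\|U\|^2\ge\frac9{10}\|F\|^2$ and
$$\|\Pi_iU\|^2=\|\Pi_i(U-F)\|^2\le\frac{\|F\|^2}{10k}.$$
If every $t\in[1,T]$ lay in some $\Omega_i$, then (3.2) would give
$$\tfrac9{20}T\|F\|^2\le\sum_{t=1}^T|U(t)|^2\le\sum_{i=1}^k\sum_{t=1}^T|\Pi_iU(t)|^2\le\tfrac3{20}T\|F\|^2,$$
a contradiction. ∎

### 3.2. Proof of Proposition 4

Write $\mathcal B=\{b_1,\dots,b_k\}$ with distinct $b_i$. We may assume $k\ge1$. Put
$$W=H^5,\qquad\theta=\lambda^2/H.$$
Let $\mathcal S$ be the set of primes in $(w,W]$. Let $\mathcal L$ be the set of primes in $(W,Z]$ dividing no difference $b_i-b_j$ with $i\ne j$. Let $P$ be the product of the primes in $\mathcal S\cup\mathcal L$.

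For $p\mid P$, let $r_{i,p}$ be the root of $b_i+Qt\equiv0\pmod p$. For $p\in\mathcal L$ these $k$ roots are distinct. It suffices to construct $F$ as in Lemma 5.

**Step 1: a divisor sum.** Let $\mathcal D$ be the set of squarefree $d$ with $1<d\le Z$ and all prime factors in $\mathcal L$. Put
$$g(d)=\prod_{p\mid d}\frac1{p-k},\qquad\ell(d)=\lambda^2+\log d,\qquad B=\sum_{d\in\mathcal D}\frac{g(d)}{\ell(d)}.$$

Let $M$ be the product of the primes up to $Z$ outside $\mathcal L$. The differences $b_i-b_j$ have $O(H^3)$ prime factors in total, so
$$\rho:=\frac{\varphi(M)}M=\bigl(1+O(H^{-2})\bigr)\prod_{p\le W}(1-1/p)\sim\frac{e^{-\gamma}}{5\lambda}.$$
Since $g(d)\ge1/\varphi(d)$, (F) gives $\sum_{d\in\mathcal D,\,d\le e^v}g(d)\ge\rho v-1$ for $0\le v\le\log Z$. Using $1/\ell(d)=\int_{\log d}^\infty(\lambda^2+v)^{-2}dv$, we obtain
$$B\ge\int_0^{\log Z}\frac{\rho v-1}{(\lambda^2+v)^2}\,dv\ge\rho\Bigl(\log\frac{\log Z}{\lambda^2}-1\Bigr)-\frac1{\lambda^2}=\frac{e^{-\gamma}}5+o(1).\tag{3.3}$$

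Define
$$a=\frac1{B^2}\sum_{d\in\mathcal D}\frac{g(d)}{\ell(d)^2},\qquad a'=\frac1{B^2}\sum_{d\in\mathcal D}\frac{g(d)e^{\theta\ell(d)}}{\ell(d)^2}.$$
On $\mathcal D$ we have $\ell(d)\ge\lambda^2$ and $\theta\ell(d)\le2/\lambda$. Hence, by (3.3),
$$0\le a\le a'\ll\lambda^{-2},\qquad a'-a\le\frac{\theta e^{2/\lambda}}B\le(5e^\gamma+o(1))\theta.\tag{3.4}$$

**Step 2: an independent model and the function $F$.** Let $\eta_{i,p}$, for $1\le i\le k$ and $p\in\mathcal L$, be independent random bits with
$$\mathbb P(\eta_{i,p}=1)=q_p:=\frac1{p-k+1}.$$
Note that $q_p/(1-q_p)=g(p)$. Define $\psi_p(0)=g(p)$ and $\psi_p(1)=-1$. Then $\psi_p(\eta_{i,p})$ has mean $0$ and mean square $g(p)$.

For the row $\eta_i=(\eta_{i,p})_{p\in\mathcal L}$, put
$$\Phi(\eta_i)=\frac1B\sum_{d\in\mathcal D}\frac1{\ell(d)}\prod_{p\mid d}\psi_p(\eta_{i,p}).$$
Then $\Phi(0)=1$, $\mathbb E\Phi=0$ and $\mathbb E\Phi^2=a$.

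Let $\Omega_{\mathcal S}=\prod_{p\in\mathcal S}\mathbb Z/p\mathbb Z$. On it, let $\sigma_i(t)$ be the indicator that $t\not\equiv r_{i,p}\pmod p$ for all $p\in\mathcal S$, and put $\nu=\sum_i\sigma_i$. On the product $\Omega^*$ of $\Omega_{\mathcal S}$ with the space of bits, define
$$F^*(t,\eta)=\prod_{i=1}^k\bigl(1-\sigma_i(t)\Phi(\eta_i)\bigr).$$
Define $F$ on $\Omega$ by substituting $\eta_{i,p}=1_{t\equiv r_{i,p}\ (\mathrm{mod}\ p)}$ in $F^*$. If $t\in\Omega_i$, then $\sigma_i(t)=1$ and $\eta_i=0$. So $F$ vanishes on $\Omega_i$.

For $p\in\mathcal L$, let $C_p$ be the event that at most one of $\eta_{1,p},\dots,\eta_{k,p}$ equals $1$. For uniform $t$ modulo $p$, the substituted bits form each unit vector with probability $1/p$, and the zero vector with probability $(p-k)/p$. This is exactly the law of the independent bits conditioned on $C_p$.

Put $C=\bigcap_{p\in\mathcal L}C_p$. We have
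$$\sum_{p\in\mathcal L}k^2q_p^2\ll H^2/W=o(1),\tag{3.5}$$
so $\mathbb P(C)=\prod_p\mathbb P(C_p)\ge1/2$.

**Step 3: a lower bound for $\|F\|$.** Fix $t\in\Omega_{\mathcal S}$. The mean of $F^*(t,\eta)^2$ over $\eta$ is $(1+a)^{\nu(t)}$. Let $\mathbb P_t$ be the probability measure on the bits with density $F^*(t,\eta)^2(1+a)^{-\nu(t)}$. The rows are independent under $\mathbb P_t$.

For $p\in\mathcal L$, write $\Phi=\Phi_0+\psi_p\Phi_1$, where $\Phi_0$ and $\Phi_1$ do not depend on the bit at $p$. Then $\mathbb E\Phi_0^2\le a$, and
$$\mathbb E\Phi_1^2=\frac1{B^2}\sum_{d:\ pd\in\mathcal D}\frac{g(d)}{\ell(pd)^2}\le\frac1{B^2\lambda^4}+a=o(1).$$
When $\eta_{i,p}=1$ we have $\Phi=\Phi_0-\Phi_1$. So the mean of $(1-\sigma_i(t)\Phi(\eta_i))^2$ conditioned on $\eta_{i,p}=1$ is at most $2$. Its unconditional mean is at least $1$. Hence $\mathbb P_t(\eta_{i,p}=1)\le2q_p$.

Independence of the rows, the union bound and (3.5) now give $\mathbb P_t(C)\ge1/2$. Therefore
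$$\|F\|^2=\mathbb E\bigl[(F^*)^2\mid C\bigr]\ge\mathbb E\bigl[(F^*)^21_C\bigr]\ge\tfrac12\,\mathbb E(1+a)^\nu.\tag{3.6}$$
In particular $F\ne0$.

**Step 4: an upper bound for a weighted norm.** Each coordinate of $\Omega$ or $\Omega^*$ is a residue modulo a prime $p$ or a bit $\eta_{i,p}$. On functions of such a coordinate, use the Hilbert norm
$$\|u\|_\theta^2=|\mathbb Eu|^2+p^\theta\operatorname{Var}u=\mathbb E|u|^2+(p^\theta-1)\operatorname{Var}u .$$
On functions of several coordinates, use the tensor product Hilbert norm. Then $\langle u,1\rangle_\theta=\mathbb Eu$, and
$$\|F\|_\theta^2=\sum_{d\mid P}d^\theta\|F_d\|^2,\qquad e^{\theta\lambda^2}\|\Phi\|_\theta^2=a'.\tag{3.7}$$

Fix $p\in\mathcal L$. Let $u$ be a function of the $k$ bits at $p$, and let $\tilde u$ be the function on $\mathbb Z/p\mathbb Z$ obtained by the substitution. Since the substituted law is the law conditioned on $C_p$,
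$$\mathbb E|\tilde u|^2\le\frac{\mathbb E|u|^2}{\mathbb P(C_p)},\qquad\operatorname{Var}\tilde u\le\mathbb E|\tilde u-\mathbb Eu|^2\le\frac{\operatorname{Var}u}{\mathbb P(C_p)}.$$
Every nonconstant component of $u$ has weight at least $p^\theta$ in $\|u\|_\theta^2$. Consequently
$$\mathbb P(C_p)\|\tilde u\|_\theta^2\le|\mathbb Eu|^2+p^\theta\operatorname{Var}u\le\|u\|_\theta^2.$$
Operator norms multiply under tensor products, so
$$\|F\|_\theta^2\le2\|F^*\|_\theta^2.\tag{3.8}$$

For $I\subset\{1,\dots,k\}$, put $\sigma_I=\prod_{i\in I}\sigma_i$. Expand
$$F^*=\sum_I(-1)^{|I|}\sigma_I\prod_{i\in I}\Phi(\eta_i).$$
The terms are orthogonal for $\langle\cdot,\cdot\rangle_\theta$, because $\mathbb E\Phi=0$.

The function $\sigma_I$ is a product over $p\in\mathcal S$ of indicators of sets of density $1-\delta_p$, where $\delta_p\le|I|/p$. Such an indicator has squared norm $(1-\delta_p)(1+(p^\theta-1)\delta_p)$. Also $\sum_{p\le W}(p^\theta-1)/p\ll\theta\lambda$. Thus, for large $T$,
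$$\|\sigma_I\|_\theta^2\le e^{\theta\lambda^2|I|}\,\mathbb E\sigma_I.$$
With (3.7) and (3.8), this gives
$$\|F\|_\theta^2\le2\sum_I(a')^{|I|}\,\mathbb E\sigma_I=2\,\mathbb E(1+a')^\nu.\tag{3.9}$$

**Step 5: the size of $\nu$.** Put $V=\prod_{p\in\mathcal S}(1-1/p)=1/5+o(1)$. Partition $\mathcal B$ into three parts, possibly empty, of diameter at most $w$. Let their sizes be $k_1,k_2,k_3$, and write $\nu=\nu_1+\nu_2+\nu_3$ accordingly.

If $I$ lies in one part, its roots modulo each $p\in\mathcal S$ are distinct. Then
$$\mathbb E\sigma_I=\prod_{p\in\mathcal S}(1-|I|/p)\le V^{|I|}.$$
Expanding $\prod_i(1+(e^{3\tau}-1)\sigma_i)$ over one part gives $\mathbb Ee^{3\tau\nu_j}\le\exp((e^{3\tau}-1)Vk_j)$ for $\tau>0$. By Hölder's inequality,
$$\mathbb Ee^{\tau\nu}\le\exp\bigl((e^{3\tau}-1)Vk/3\bigr).$$

Let $K=(1-\varepsilon/2)e^{-\gamma}H/10$. By hypothesis, $Vk\le(1-\varepsilon+o(1))e^{-\gamma}H/10$. Markov's inequality, with $\tau$ small in terms of $\varepsilon$, gives
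$$\mathbb P(\nu>K)\le e^{-c_\varepsilon H}$$
for some $c_\varepsilon>0$. Since $a'k=o(H)$, it follows that
$$\mathbb E(1+a')^\nu\le e^{(a'-a)K}\,\mathbb E(1+a)^\nu+e^{a'k-c_\varepsilon H}\le2e^{(a'-a)K}\,\mathbb E(1+a)^\nu.\tag{3.10}$$

**Step 6: conclusion.** By (3.4), $(a'-a)K\le(1-\varepsilon/3)\theta H/2$ for large $T$. Combining (3.6), (3.9) and (3.10),
$$\|F\|_\theta^2\le8\exp\bigl((1-\varepsilon/3)\theta H/2\bigr)\|F\|^2.$$
For $D=\sqrt{T/2}$ we have $D^{-\theta}\le2e^{-\theta H/2}$. Since $\theta H=\lambda^2$, (3.7) gives
$$\sum_{d>D}\|F_d\|^2\le D^{-\theta}\|F\|_\theta^2\le16e^{-\varepsilon\lambda^2/6}\|F\|^2.$$
On the other hand, $kP/\varphi(P)\ll H\log Z\le e^{2\lambda}$. So (3.1) holds for large $T$, and Lemma 5 completes the proof. ∎

## 4. Reduction to a preliminary sieve

From now on $N$ is large. Put
$$x=\frac L{L_3},\qquad Q=\prod_{p\le x}p,\qquad\mathcal K=\tfrac12e^{-\gamma}L.$$
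Then $Q=N^{o(1)}$, $\log x\sim L_2$ and $x=o(\mathcal K)$. For a residue $b$ modulo $Q$, let
$$S(b,y)=\#\{s\in\mathbb Z:\ |s|\le y,\ (b+s,Q)=1\}.$$

**Lemma 6.** Fix $0<\varepsilon<1$ and $h\in\{2,3\}$, and let $1\le y_1,\dots,y_h\le LL_2^2$. Suppose that
$$b_1+\dots+b_h\equiv N\pmod Q,\qquad\sum_{i=1}^hS(b_i,y_i)\le(1-\varepsilon)\mathcal K.$$
If $N$ is large, then $N=n_1+\dots+n_h$ with $n_i\ge N/5$ and $f(n_i)>y_i$ for all $i$.

*Proof.* Choose representatives $b_i\in[N/5,N/5+Q)$ for $i<h$, and take $b_h=N-\sum_{i<h}b_i$. Let $T=\lfloor N/(100Q)\rfloor$, so that $\log T\sim L$. For $1\le t\le T$, put
$$n_i=b_i+Qt\quad(i<h),\qquad n_h=b_h-(h-1)Qt.$$
These integers are at least $N/5$ and have sum $N$.

Let $\mathcal B$ consist of the numbers $(h-1)(b_i+s)$ for $i<h$, together with the numbers $-(b_h+s)$. In each case $s$ runs over the integers counted by the corresponding $S(b_i,y_i)$. The set $\mathcal B$ lies in $[-T^2,T^2]$ and is a union of $h$ sets of diameter at most $4LL_2^2\le w$.

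Apply Proposition 4 with $\varepsilon/2$ and the modulus $(h-1)Q$. We obtain $t$ such that, for each counted $s$, the number $n_i+s$ has a prime factor in $(w,Z]$. For every other $s$ with $|s|\le y_i$, it has a prime factor at most $x$. Since $n_i+s>N/10>Z$, all these numbers are composite. ∎

## 5. Proof of Theorem 1

Choose $\delta>0$ with $(1+\delta)\alpha+e^\gamma\beta<1/8$, and put
$$y_1=\alpha R(N),\qquad y_2=\beta LL_2,\qquad u=(1+\delta)\frac{L_3}{L_4},\qquad z=x^{1/u}.$$
Take $b\equiv0\pmod p$ for $z<p\le x$. For $p\le z$, choose $b\bmod p$ uniformly and independently. For a fixed $s$, each of $b+s$ and $N-b+s$ has no prime factor up to $z$ with probability
$$V_z=\prod_{p\le z}(1-1/p)\sim\frac{e^{-\gamma}u}{L_2}.$$

*The first summand.* If $s$ is counted by $S(b,y_1)$, then $s$ has no prime factor in $(z,x]$. So $s\ne0$, and $|s|$ is either $z$-smooth or divisible by a prime in $(x,y_1]$.

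We have $\log y_1/\log z\sim u$ and $u\log u\sim(1+\delta)L_3$. By (D), there are at most $y_1L_2^{-1-\delta+o(1)}$ integers $s$ of the first kind. Since $\log(y_1/x)\sim2L_3$, the number of the second kind is at most
$$2y_1\sum_{x<p\le y_1}\frac1p=(4+o(1))\frac{y_1L_3}{L_2}.$$
Therefore
$$\mathbb E\,S(b,y_1)\le(4+o(1))\frac{y_1L_3}{L_2}V_z=\bigl(8(1+\delta)\alpha+o(1)\bigr)\mathcal K.$$

*The second summand.* The residues of $N-b$ modulo the primes in $(z,x]$ are fixed. Apply (C) to these primes with $\kappa=1$, and then average over the remaining residues:
$$\mathbb E\,S(N-b,y_2)\le(2e^\gamma+o(1))\,2y_2\prod_{p\le x}(1-1/p)+O(x)=(8e^\gamma\beta+o(1))\mathcal K.$$

By the choice of $\delta$, some $b$ satisfies $S(b,y_1)+S(N-b,y_2)\le(1-\varepsilon)\mathcal K$ for a fixed $\varepsilon>0$. Lemma 6 completes the proof. ∎

## 6. A gain from half of the primes

**Lemma 7.** Let $\chi$ be a nonprincipal character modulo $8$, and let $x\le y\le LL_2^2$. Let $A\in(8y,20y]$ be an integer with $\chi(A)=-1$. Suppose that
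$$8b\equiv A\pmod p\qquad\text{for every }p\le x\text{ with }\chi(p)=-1.\tag{6.1}$$
Then, with an absolute implied constant,
$$S(b,y)\ll\frac{y\,L_3^{1/2}}{L_2^{3/2}}\,J(b),\qquad\text{where}\quad J(b)=\prod_{\substack{p\le x,\ \chi(p)=1\\p\mid8b-A}}\frac p{p-1}.$$

*Proof.* Let $s$ be counted by $S(b,y)$, and put $m=8s+A$. Then $0<m\le28y$ and $\chi(m)=-1$. So $m$ is odd and has a prime factor $q$ with $\chi(q)=-1$.

By (6.1), $m\equiv8(b+s)\not\equiv0\pmod p$ for every $p\le x$ with $\chi(p)=-1$. Hence $q>x$, and $m=rq$ with
$$r\le r_0:=28y/x\le28L_2^2L_3<x.$$
It follows that every prime factor $p$ of $r$ has $\chi(p)=1$.

Fix $r$. The prime $q\le28y/r$ avoids the zero class modulo each $p\le x$. Also
$$rq+(8b-A)=8(b+s).$$
So $q$ avoids a second, nonzero class modulo each $p\le x$ with $\chi(p)=1$ and $p\nmid r(8b-A)$.

Since $28y/r\ge x$, we may apply (B). Using $1-2/p\le(1-1/p)^2$ and (A), the number of possible $q$ is
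$$\ll\frac yr\cdot\frac1{(\log x)^{3/2}}\cdot\frac r{\varphi(r)}\,J(b).$$
Finally, by (A), the sum of $1/\varphi(r)$ over the possible $r$ is at most
$$\prod_{p\le r_0,\ \chi(p)=1}\Bigl(1+\frac p{(p-1)^2}\Bigr)\ll(\log r_0)^{1/2}\ll L_3^{1/2}.$$
This proves the lemma. ∎

### Proof of Theorem 2

Put $y_1=c'LL_2^{3/2}L_3^{-1/2}$ and $y_2=cLL_2$. Fix a nonprincipal character $\chi$ modulo $8$ and an integer $A\in(8y_1,20y_1]$ with $\chi(A)=-1$. Impose (6.1). Modulo every other prime up to $x$, choose $b$ uniformly and independently.

We have
$$\mathbb E\,J(b)\le\prod_p\Bigl(1+\frac1{p(p-1)}\Bigr)\ll1.$$
So Lemma 7 gives $\mathbb E\,S(b,y_1)\le C_1c'\mathcal K$ with an absolute constant $C_1$.

The residues of $N-b$ modulo the primes $p\le x$ with $\chi(p)=-1$ are fixed. By (A), these primes satisfy the hypothesis of (C) with $\kappa=1/2$. Applying (C) and averaging over the other residues gives
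$$\mathbb E\,S(N-b,y_2)\le\Bigl(2\sqrt{e^\gamma/\pi}+o(1)\Bigr)2y_2\prod_{p\le x}(1-1/p)+O(x)=\Bigl(\frac c{c_0}+o(1)\Bigr)\mathcal K.$$

Choose $c'>0$ with $C_1c'+c/c_0<1$. Then for some $b$ the residues $b$ and $N-b$ satisfy the hypothesis of Lemma 6. ∎

For comparison, a uniformly random $b$ modulo $Q$, combined with Lemma 6, gives the constant $1/8-o(1)$ for both summands and no larger order of magnitude for either.

### Proof of Theorem 3

Let $\chi_1,\chi_2,\chi_3$ be the nonprincipal characters modulo $8$. If $p\equiv1\pmod8$, all three equal $1$ at $p$. At every other odd prime, exactly one equals $1$ and the other two equal $-1$.

Put $y=c''LL_2^{3/2}L_3^{-1/2}$, where $c''>0$ is a small absolute constant. We first choose integers $A_i\in(8y,20y]$ with $\chi_i(A_i)=-1$ such that $\Delta=8N-A_1-A_2-A_3$ satisfies
$$\sum_{3\le p\le x,\ p\mid\Delta}\frac1p\le1.\tag{6.2}$$

To do so, fix $A_2$ and $A_3$, and fix a class modulo $8$ on which $\chi_1=-1$. Choose $A_1$ uniformly among the members of this class in $(8y,20y]$. There are at least $y\ge x$ of them. So each odd prime $p\le x$ divides $\Delta$ with probability at most $1/p+1/y\le2/p$. The expectation of the sum in (6.2) is at most $2\sum_{p\ge3}p^{-2}<1$, and a suitable $A_1$ exists.

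Now define $b_1,b_2,b_3$ modulo each prime $p\le x$ as follows.

- If $p=2$, take any residues with sum $N$.
- If $p\equiv1\pmod8$, take $(8b_1-A_1,\ 8b_2-A_2,\ 8b_3-A_3)\equiv(\Delta,\Delta,-\Delta)$.
- Otherwise, take $8b_i-A_i\equiv\Delta$ for the unique $i$ with $\chi_i(p)=1$, and $8b_i-A_i\equiv0$ for the other two indices.

In every case $b_1+b_2+b_3\equiv N\pmod p$. Each $b_i$ satisfies (6.1) for $\chi_i$ and $A_i$.

If $p\le x$ and $\chi_i(p)=1$, then $8b_i-A_i\equiv\pm\Delta\pmod p$. By (6.2), the factor $J(b_i)$ in Lemma 7 is therefore $O(1)$. Hence
$$\sum_{i=1}^3S(b_i,y)\ll\frac{yL_3^{1/2}}{L_2^{3/2}}=c''L.$$
For small enough $c''$ this is at most $\mathcal K/2$, and Lemma 6 completes the proof. ∎

**Remark.** The last proof uses the fact that $(\mathbb Z/8\mathbb Z)^\times$ is the union of its three subgroups of index $2$. No group is the union of two proper subgroups, so this construction does not apply to two summands. I leave open whether every large $N$ has a representation $n_1+n_2$ with $\min(f(n_1),f(n_2))/(\log N\log\log N)\to\infty$.
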